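# Height-bounded Lempel-Ziv encodings in linear and compressed time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A height-bounded Lempel-Ziv (LZHB) encoding lets us reach any symbol of the text by following at most $h$ references. Bannai et al. compute the greedy LZHB encoding of a string of length $n$ in $O(n\log\sigma)$ time, and ask whether the dependence on the alphabet size $\sigma$ can be removed. For the *greedier* encoding, which also gives each phrase a source of least height, their worst-case bound is $O(n^2)$.

We compute the greedy encoding in deterministic $O(n)$ time for every $h$ and every linearly-sortable alphabet. We compute the greedier encoding in deterministic $O(n)$ time for every $h\le\operatorname{polylog}n$. For arbitrary $h$ it takes $O(n\log n/\log\log n)$ deterministic or $O(n\log^{1/2+\varepsilon}n)$ expected time.

We also show that the text need not be read at all. Given its LZ77 encoding, we compute the greedy encoding in $O(z'\operatorname{polylog}n)$ time and the greedier one in $O((h+1)z'\operatorname{polylog}n)$ time, where $z'$ is the number of phrases produced.

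## 1 Introduction

LZ77 compresses repetitive data very well, but extracting one symbol may require following a long chain of references. Kreft and Navarro [17] suggested limiting the length of these chains during parsing. The idea was developed independently by Bannai, Funakoshi, Hendrian, Matsuda and Puglisi [2], under the name LZHB, and by Lipták, Masillo and Navarro [18], under the name BAT-LZ. With a limit of $h$, access costs $O(h)$ predecessor queries. More recently, Shibata and Fujie [21] determined the worst-case ratio between the smallest such encoding and LZ77 for $h\ge\log n$.

Finding a smallest encoding is NP-hard [8], so both [2] and [18] take the longest permitted phrase at each step. The *greedy* rule copies it from the leftmost permitted source. The *greedier* rule copies it from a source of least maximum height. In the experiments of [18], the latter typically comes within 1% of the size of LZ77 with $h$ about $\log n$. This paper concerns the time needed to compute these encodings.

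**Contributions.**

1. We compute the greedy encodings LZHB3 and LZHB4 of [2] in deterministic $O(n)$ time and space for all $h$ (Theorem 2). The previous bounds were $O(n\log^3n)$ in linear space [18] and $O(n\log\sigma)$ [2]. Removing the factor $\log\sigma$ is posed as an open problem in [2].

2. We compute their greedier versions in deterministic $O(n+n\log(h+1)/\log\log n)$ time and $O(n)$ space (Theorem 4). This is linear for all polylogarithmic heights. For larger heights we also obtain $O(n\log^{1/2+\varepsilon}n)$ expected time (Theorem 5). The previous bounds were $O(n^3\log n)$ [18] and $O(n\log\sigma+\mathit{occ})$ [2], where $\mathit{occ}$ counts the earlier occurrences of all phrases. The latter is $\Theta(n^2)$ on $\mathtt{aa}\#_1\mathtt{aa}\#_2\cdots$ already for $h=2$. We avoid listing occurrences by showing that a usable occurrence other than the leftmost one meets at most two phrases.

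3. We compute LZHB3 from the LZ77 encoding in time proportional to the output size, up to polylogarithmic factors (Theorem 7). The greedier rule costs a further factor $h+1$. This also gives sublinear time for compressible packed strings (Corollary 8). The closest earlier result is the conversion of a locally consistent grammar to ordinary LZ77 by Gagie et al. [11].

## 2 Preliminaries

### 2.1 Strings and data structures

The input is a string $T[1..n]$ over a linearly-sortable alphabet, and $T[i..j)$ stands for $T[i..j-1]$. A *fragment* is a substring of $T$ specified by its endpoints. The length of the longest common prefix of $T[i..n]$ and $T[j..n]$ is $\mathrm{lce}(i,j)$. We use a word RAM with $\Theta(\log n)$-bit words, and $\tilde O$ hides factors polylogarithmic in $n$. We rely on the following facts.

1. The suffix tree of $T$ can be built in $O(n)$ time [10], and with lowest common ancestors it answers $\mathrm{lce}$ queries in $O(1)$ time. Let $d(v)$ be the string depth of node $v$. The *locus* of a fragment is the highest node whose label has the fragment as a prefix. After $O(n)$ preprocessing time, loci can be found in $O(1)$ time [3].

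2. The minimum periods of the prefixes of a string are non-decreasing. They can be computed from left to right in amortized constant time each [16].

3. A *dynamic fusion tree* stores $m$ words in $O(m)$ space. It supports insertion, deletion, predecessor and rank in $O(1+\log m/\log\log n)$ time [19]. For $m=O(n)$, an *exponential search tree* supports the first three operations in $O(\sqrt{\log n})$ time [1].

4. For fixed $\varepsilon>0$, a set of $O(n)$ integer points can be maintained with insertions in $O(\log^{1/2+\varepsilon}n)$ amortized time, so that the $k$ points in a range $[x_1,x_2]\times(-\infty,y]$ are reported in $O(\log n+k)$ amortized time [6]. Expected bounds suffice for our use of this fact.

### 2.2 LZ-like encodings

An *LZ-like encoding* partitions $T$ into phrases. A phrase is either a single literal symbol or a copy $T[b..b+\ell)$ with $\ell\ge2$. A copy is specified by a *source*, that is, a position $s<b$ with $T[s..s+\ell)=T[b..b+\ell)$. The source is *overlapping* if $s+\ell>b$. LZ77 is an LZ-like encoding with the least possible number $z$ of phrases.

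Following [2, 18], literals have height $0$, and the positions of a copy have heights
$$H[b+i]=H[s+(i\bmod(b-s))]+1\qquad(0\le i<\ell).\tag{1}$$

## 3 Height-bounded encodings and their sources

Fix $h\in[0,n]$, and suppose that $T[1..b)$ has been encoded. The *cost* of a source $s$ of $T[b..b+\ell)$ is
$$\max H[s..\min(s+\ell,b)).$$
The source is *valid* if its cost is less than $h$. Let $\lambda(b)$ be the largest $\ell$ for which a valid source exists, or $0$ if there is none. Every shorter nonempty prefix then has a valid source too.

Under the greedy rule, the *preferred* source is the leftmost valid one. Under the greedier rule, it is the leftmost one of minimum cost. Either rule can be combined with either of the following parsers from [2].

**LZHB3.** If $\lambda(b)\le1$, the next phrase is a literal. Otherwise it is $T[b..b+\lambda(b))$, copied from its preferred source.

**LZHB4.** The next phrase is the longest prefix of $T[b..n]$ whose minimum period $p$ is at most $\max(\lambda(b),1)$. If $p=1$, all its heights are $0$. Otherwise $T[b..b+p)$ is copied from its preferred source with heights (1), and these heights repeat with period $p$ through the phrase.

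In both parsers, the phrase starting at $b$ has length at least $\lambda(b)$. We divide phrases into *pieces*. An LZHB3 phrase is a single piece. An LZHB4 phrase is cut after its first $p$ symbols, giving one or two pieces.

An occurrence $[x,y]$ of a string $P$ in $T[1..b)$ has cost $\max H[x..y]$, and is valid if this is less than $h$. For non-overlapping sources this agrees with the definition above. If $P$ has a valid occurrence, we call the leftmost one its *first valid* occurrence. We call the leftmost occurrence of minimum cost its *cheapest* occurrence.

Part (a) of the next lemma adapts the classical notion of primary occurrences [14]. Part (b) is what makes the greedier rule cheap.

**Lemma 1.** *Let $P$, with $|P|\ge2$, have a valid occurrence in $T[1..b)$.*

*(a) Neither its first valid occurrence nor its cheapest occurrence lies within a single piece.*

*(b) Every valid occurrence other than the first meets at most two phrases, and hence at most four pieces.*

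*Proof.* (a) Every piece of length at least two has a shift $\delta\ge1$ such that $T[i-\delta]=T[i]$ and $H[i-\delta]\le H[i]$ for all its positions $i$. For a piece copied from a source, take the distance to the source and apply (1). For the second piece of an LZHB4 phrase, take $\delta=p$. An occurrence within one piece therefore yields an occurrence further left of no greater cost.

(b) Suppose that $[x,y]$ and $[x-\delta,y-\delta]$ are valid occurrences with $\delta\ge1$, and that $[x,y]$ meets three phrases. Then $[x,y]$ contains two consecutive phrase starts $b'<b''$. The position $b'-\delta$ is a source of $T[b'..b'']$. Heights never change, so when the phrase at $b'$ was chosen, this source had cost at most $\max H[x-\delta..y-\delta]<h$. Thus $\lambda(b')>b''-b'$, although that phrase has length $b''-b'$. This is a contradiction. ∎

## 4 Efficient parsing algorithms

### 4.1 A linear time algorithm for LZHB3 and LZHB4

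The algorithm of [2] builds a suffix tree online, and its factor $\log\sigma$ is the cost of branching. We instead mark a static suffix tree from the bottom up. We work on the reversed text, since the longest usable string *ending* at a position is known as soon as that position is encoded. The localization of overlapping sources and the passage from LZHB3 to LZHB4 follow [2].

**Theorem 2.** *For every $h$, the greedy LZHB3 and LZHB4 encodings can be computed deterministically in $O(n)$ time and space.*

*Proof.* For an encoded position $y$ with $H[y]<h$, let $W_y$ be the longest suffix of $T[1..y]$ whose positions all have height less than $h$. A counter maintains its length. A string has a valid occurrence ending at $y$ exactly when it is a suffix of $W_y$.

Build the suffix tree of the reverse of $T$. In this proof, the locus of a fragment means the locus of its reverse. Each non-root node $v$ has a list of pairs $(m,y)$ with strictly increasing $m$. Let $\mathrm{reach}(v)$ be the last value of $m$, or $0$ if the list is empty.

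Once a phrase has received its heights, we process its positions $y$ with $H[y]<h$ in increasing order:

1. Set $v$ to the locus of $W_y$, and set $m=|W_y|$.
2. While $v$ is not the root and $\mathrm{reach}(v)<m$, append $(m,y)$ to the list of $v$, replace $v$ by its parent, and set $m=d(v)$.

This maintains the following invariant. A fragment $P$ with locus $v$ has a valid occurrence in the processed prefix if and only if $\mathrm{reach}(v)\ge|P|$. In that case, the first pair of the list with $m\ge|P|$ gives the end of its first valid occurrence.

Indeed, at each visited node $v$, the suffixes of $W_y$ with locus $v$ are those with lengths in $(d(\mathrm{parent}(v)),m]$. If the loop stops at a non-root node, then the length-$m$ suffix of $W_y$ already had a valid occurrence. So did all shorter suffixes, and nothing remains to be recorded.

Every pair appended for $y$, except possibly the first, has $m=d(v)$. A node receives at most one pair with this value, so all updates take $O(n)$ time. We can test for a valid occurrence of $P$ in $O(1)$ time. We can retrieve the first one in $O(|P|)$ time, because the pairs we skip have distinct values $m<|P|$.

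Now consider the phrase at $b$. By testing lengths $1,2,\dots$, find the length $\mu$ of the longest prefix of $T[b..n]$ with a valid occurrence in $T[1..b)$.

If $s$ is a valid overlapping source, then $T[s..b)$ is a valid occurrence of a prefix of $T[b..n]$, so $b-s\le\mu$. We therefore scan $s=b-1,\dots,b-\mu$, stopping if $H[s]\ge h$, and compute $\mathrm{lce}(s,b)$ for each position passed. Each such $s$ is a valid source for all lengths up to $\mathrm{lce}(s,b)$. Hence $\lambda(b)$ is the maximum of $\mu$ and these values.

For $\ell\le\mu$, the leftmost valid source of $T[b..b+\ell)$ is the start of its first valid occurrence. For $\mu<\ell\le\lambda(b)$, it is the smallest scanned $s$ with $\mathrm{lce}(s,b)\ge\ell$. LZHB3 needs this source for $\ell=\lambda(b)$. For LZHB4, we obtain the phrase and its period $p$ from Fact 2, and need the source for $\ell=p$ if $p\ge2$.

All these steps, and the computation of the new heights, take time linear in the length of the phrase. ∎

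### 4.2 An algorithm for the greedier heuristic

We first give a dictionary of weighted fragments. Let
$$\tau=1+\frac{\log(h+1)}{\log\log n}.$$

**Lemma 3.** *Consider an online sequence of $O(n)$ operations of two kinds:*

- *insert a fragment with an integer weight in $[0,h]$;*
- *given a fragment $P$, report an inserted fragment of minimum weight that has $P$ as a prefix, if there is one, breaking ties in favor of the earliest insertion.*

*If the queries have total length $O(n)$, the sequence can be processed deterministically in $O(n\tau)$ time and $O(n)$ space.*

*Proof.* Give each inserted fragment the key (weight, insertion number), and compare keys lexicographically. Let $v$ be the locus of $P$ in the suffix tree of $T$. A fragment has $P$ as a prefix exactly when its locus is a proper descendant of $v$, or its locus is $v$ and its length is at least $|P|$. We find the least key in each group.

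*Fragments with locus $v$.* For some weights $c$, node $v$ keeps a list $L_c$ of fragments of weight $c$, in insertion order and with strictly increasing lengths. Let $r_c$ be the last length in $L_c$. The lists are linked in order of weight, and we keep $r_c$ strictly increasing in $c$. A dynamic fusion tree holds the at most $h+1$ weights present.

To insert $Q$ with weight $c$, find the largest weight $c'\le c$ present. If it exists and $r_{c'}\ge|Q|$, omit $Q$. Otherwise append $Q$ to $L_c$, creating this list if necessary, and delete the subsequent lists whose last length is at most $|Q|$. This takes $O(\tau)$ amortized time.

A fragment is omitted or deleted only when another fragment with the same locus is at least as long and has a smaller key. No answer is therefore lost. To answer a query, take the first list with $r_c\ge|P|$, and in it the first fragment of length at least $|P|$. Each scan skips fewer than $|P|$ entries.

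*Proper descendants.* List the $N=\Theta(n)$ nodes in preorder, and let $K[u]$ be the least key inserted with locus $u$. Initially the entries are distinct dummy keys larger than all real keys. We need range minima on $K$.

A new key can improve a minimum only by having a strictly smaller weight. Consequently, *the minimum over any fixed set of entries changes at most $h+1$ times.* Divide $K$ into blocks of $B=(h+1)\lceil\log N\rceil$ entries.

Within each block we use a standard wide range-minimum tree (cf. [5]) of degree $f=\lceil\sqrt{\log n}\rceil$. Its depth is $O(\tau)$. Each of its nodes keeps the minima of its children in a dynamic fusion tree, and their relative order as a permutation packed in one word. When a child's minimum changes, Fact 3 gives its new rank in $O(1)$ time. Lookup tables of size $2^{O(f\log f)}=n^{o(1)}$ then update the permutation, and give the minimum of any range of children, in $O(1)$ time. Updates and queries within a block thus take $O(\tau)$ time.

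If there are several blocks, pad their number to a power of two $M=O(N/B)$. For every dyadic interval of blocks, store all its prefix and suffix minima. A range of two or more blocks is a suffix of one dyadic interval followed by a prefix of the next, so its minimum is found in $O(1)$ time.

When a block minimum changes, we visit the $O(\log M)$ dyadic intervals containing that block. In each, we overwrite prefix minima to the right and suffix minima to the left, starting at the block and stopping at the first entry that is already smaller. There are $M$ block minima and $O(M\log M)$ stored entries, each of which changes at most $h+1$ times. The total time for these updates is $O((h+1)M\log M)=O(n)$. ∎

**Theorem 4.** *For every $h$, the greedier LZHB3 and LZHB4 encodings can be computed deterministically in $O(n+n\log(h+1)/\log\log n)$ time and $O(n)$ space. In particular, the time is $O(n)$ for $h\le\operatorname{polylog}n$.*

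*Proof.* The structure of Theorem 2 works whichever valid sources are chosen. We retain it to compute phrase lengths and first valid occurrences. We add two dictionaries from Lemma 3. Dictionary $\mathcal F$ matches prefixes. Dictionary $\mathcal R$ is built on the reversed text and matches suffixes.

Whenever a piece $Y=[c,e]$ with $c>1$ receives its heights, let $X$ be the union of the three preceding pieces, or of all preceding pieces if there are fewer. Define
$$\alpha(x)=\max H[x..c)\quad(x\in X),\qquad \beta(y)=\max H[c..y]\quad(y\in Y).$$
The interval $[x,y]$ has cost $\max(\alpha(x),\beta(y))$. We make the following insertions.

1. For each $x\in X$ in increasing order, take the largest $y\in Y$ with $\beta(y)\le\alpha(x)$, if there is one. Insert $T[x..y]$ into $\mathcal F$ with weight $\alpha(x)$.
2. For each $y\in Y$ in increasing order, take the smallest $x\in X$ with $\alpha(x)\le\beta(y)$, if there is one. Insert $T[x..y]$ into $\mathcal R$ with weight $\beta(y)$.

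The weight of every inserted fragment equals its cost. Since $\alpha$ and $\beta$ are monotone, two-pointer scans find the fragments in $O(|X|+|Y|)$ time. Over all pieces this sums to $O(n)$.

Suppose that we need the preferred source of $P=T[b..b+\ell)$, where $2\le\ell\le\lambda(b)$. We consider the following candidates, when they exist:

- all overlapping sources;
- the first valid occurrence of $P$;
- the length-$\ell$ prefix of the fragment that $\mathcal F$ reports for $P$;
- the length-$\ell$ suffix of the fragment that $\mathcal R$ reports for $P$.

The overlapping sources and their costs are found with $\mathrm{lce}$ queries in one leftward scan of at most $\ell-1$ positions. The other three costs are computed directly in $O(\ell)$ time. We choose the leftmost candidate of minimum cost.

It remains to show that the preferred source is a candidate. We may assume that it is non-overlapping, so that it is the cheapest occurrence $[x,y]$ of $P$. We may also assume that it is not the first valid occurrence. By Lemma 1 it then meets between two and four pieces. Let $Y=[c,e]$ be the last of them. Then $x\in X$ and $y\in Y$, and the cost is $q=\max(\alpha(x),\beta(y))$. No inserted fragment containing $P$ has weight less than $q$.

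*Case $\beta(y)\le\alpha(x)$.* The fragment inserted into $\mathcal F$ for $x$ and $Y$ has prefix $P$ and weight $q$. Every earlier fragment of $\mathcal F$ ends before $c$ or starts before $x$. If one of them had prefix $P$ and weight $q$, it would give an occurrence of cost at most $q$ to the left of $[x,y]$. This is impossible, so $\mathcal F$ reports the fragment inserted for $x$.

*Case $\alpha(x)<\beta(y)$.* The fragment inserted into $\mathcal R$ for $y$ has suffix $P$ and weight $q$. Every earlier fragment of $\mathcal R$ ends before $y$. By the same argument, $\mathcal R$ reports the fragment inserted for $y$.

Each dictionary receives $O(n)$ insertions and queries of total length at most $n$. Lemma 3 gives the stated bounds. ∎

### 4.3 Large heights

**Theorem 5.** *For every fixed $\varepsilon>0$ and every $h$, the greedier LZHB3 and LZHB4 encodings can be computed in $O(n\log^{1/2+\varepsilon}n)$ expected time.*

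*Proof.* It suffices to implement Lemma 3 within this time. For fragments with locus $v$, replace the fusion trees by exponential search trees. For proper descendants, put $L=\lceil\sqrt{\log n}\rceil$ and separate short queries from long ones.

Call a non-root node *shallow* if its parent has string depth less than $L$. The locus of every query of length at most $L$ is shallow. Each shallow node explicitly stores the least key among its proper descendants. When $Q$ is inserted, the at most $L$ affected shallow nodes lie on the path from the locus of $Q[1..\min(L,|Q|)]$ to the root. We update them in $O(L)$ time.

There are $O(n/L)$ longer queries. To answer them, insert each fragment into the structure of Fact 4 as the point (preorder number of its locus, key). Independently with probability $1/\log n$, also insert the point into an ordinary segment tree for range minima, in $O(\log n)$ time.

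Given a preorder range, obtain the least sampled key $\kappa$ in it, or $\kappa=\infty$ if there is none. Report all points in the range with key at most $\kappa$, and return the least one. The answers do not depend on the sample, so neither does the sequence of operations. The number of reported points is therefore dominated by a geometric variable of mean $\log n$.

The total expected time is $O(nL+n\log^{1/2+\varepsilon}n+(n/L)\log n)$. ∎

Theorems 2, 4 and 5 also cover BAT-LZ [18], where every copy is followed by an explicit symbol. Make that symbol a piece of its own, and Lemma 1 holds with the same proof. A copy of length one uses the first valid occurrence of its symbol, which has height $0$.

## 5 Parsing in compressed time

### 5.1 Anchors

We use Jeż's recompression [13]. It defines strings $T_0=T,T_1,\dots,T_D$, with $D=O(\log n)$ and $|T_D|=1$. Each step either replaces all maximal runs of two or more equal symbols, or partitions the alphabet into left and right symbols and replaces all left-right pairs. Equal blocks receive equal new symbols. In particular, whether two adjacent symbols are merged in a step depends only on those two symbols.

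An LZ-like encoding with $z_0$ phrases can be converted to a straight-line program in $O(z_0\log n)$ time [15, 20]. From this program, I [12] constructs a recompression grammar that answers $\mathrm{lce}$ queries in $O(\log n)$ time. The whole construction is deterministic and takes $\tilde O(z_0)$ time. We also apply it to the reversed program, so that we can compare reversed fragments.

The *cut* $a$ is the gap between positions $a-1$ and $a$. It is *inside* $[x,y]$ if $x<a\le y$. Its *level* is the largest $k$ for which it separates two symbols of $T_k$. By descending the grammar, we find in $\tilde O(1)$ time the span of the symbol of $T_k$ covering a given position. This also gives the next or previous cut of level at least $k$.

The *anchor* of an interval is the leftmost cut of maximum level inside it. Part (a) below is a form of the splitting lemma for locally consistent grammars [7, 11, 12]. We prove the version we need.

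**Lemma 6.** *The following sets of size $O(\log n)$ can be computed in $\tilde O(1)$ time.*

*(a) For a fragment $P$ with $|P|\ge2$, a set $S(P)\subseteq[1,|P|-1]$ such that every occurrence $[x,y]$ of $P$ in $T$ has its anchor in $x+S(P)$.*

*(b) For an interval $[l,r]$ and a cut $c$ inside it, a set $A(l,r,c)$ of cuts inside $[l,r]$ with the following property. If $c$ is inside the leftmost occurrence of some string in $T[l..r]$, then the anchor of that occurrence belongs to $A(l,r,c)$.*

*Proof.* (a) For an occurrence starting at $x$, let $C_0=[1,|P|-1]$. Obtain $C_{k+1}$ from $C_k$ by removing its minimum, its maximum, and all offsets $o$ for which the cut $x+o$ has level $k$. Then $C_k$ consists of all offsets between its extremes whose cuts have level at least $k$, and $C_D$ is empty.

By induction, neither $C_k$ nor the sequence of $T_k$-symbols between its extreme cuts depends on the occurrence. Indeed, both neighbors of a non-extreme cut belong to this sequence, and they determine whether the cut survives. The new symbols between surviving cuts are determined by the blocks they replace.

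Let $S(P)$ consist of the extremes of all nonempty sets $C_k$. They can be computed successively by next-cut and previous-cut queries on the given fragment.

The offset of the anchor lies in $C_k\setminus C_{k+1}$ for some $k$. If it were not an extreme of $C_k$, the anchor would have level $k$. The minimum of $C_k$ would then give a cut of level at least $k$ further left, contrary to the definition of the anchor.

(b) Let $[x,y]$ be such an occurrence, and let its anchor $a$ have level $k$. The occurrence lies in the span of one symbol $Z$ of $T_{k+1}$, namely the one covering position $c$. Let $u\le x$ be the larger of $l$ and the start of this span.

If $Z$ replaces a pair, then $a$ is the first cut of level at least $k$ after $u$. Otherwise $Z$ replaces a run of symbols, each spanning $q$ positions, and its span has period $q$. Then $x<u+q$, since otherwise there would be an occurrence at $x-q$ within $[l,r]$. Hence $a\le x+q<u+2q$, and $a$ is one of the first two cuts of level at least $k$ after $u$.

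The position $u$ depends only on $l$, $c$ and $k$. We collect these two cuts for every $k$ and keep those inside $[l,r]$. ∎

### 5.2 An output-sensitive algorithm for LZHB3

**Theorem 7.** *Given an LZ-like encoding of $T$ with $z_0$ phrases, the LZHB3 encoding can be computed deterministically in $\tilde O(z_0+z')$ time under the greedy rule, and in $\tilde O(z_0+(h+1)z')$ time under the greedier rule. Here $z'$ is the number of output phrases.*

*Proof.* If $h=0$, the output consists of $n$ literals, so assume $h\ge1$. Put $\Theta=\{h-1\}$ for the greedy rule and $\Theta=\{0,\dots,h-1\}$ for the greedier rule. The *grade* of a valid source is the least $\theta\in\Theta$ that is at least its cost. Under both rules, the preferred source minimizes the pair (grade, position).

*Heights.* We store $H$ in a persistent AVL tree, in the manner of Rytter's grammars [20]. Each node holds its length, an additive offset and its maximum. Extracting a range, adding one to it, and concatenating each take $O(\log n)$ time. By (1), the heights of a phrase can be appended with $O(\log n)$ such operations, using repeated doubling for an overlapping source. The maxima let us find, in $O(\log n)$ time, the nearest position on either side of a cut whose height exceeds a given threshold.

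*Records.* After encoding a phrase $[c,e]$ with $c>1$, consider each $\theta\in\Theta$ with $H[c-1],H[c]\le\theta$. Let $[l,r]$ be the maximal interval in $[1,e]$ that contains $c-1$ and $c$ and has all heights at most $\theta$. For every $a\in A(l,r,c)$, store a record with key $(\theta,a)$, left string $T[l..a)$ and right string $T[a..r]$.

A record *matches* $(P,o)$ if its left string ends with $P[1..o]$ and its right string begins with $P[o+1..|P|]$. Sort the records by reversed left strings and, separately, by right strings. The matching records then form a rectangle, which we find by binary search with $\mathrm{lce}$ queries. A two-dimensional range tree gives the least key in this rectangle. With the logarithmic method [4], insertions and queries take $\tilde O(1)$ amortized time.

*Searching.* Given $P=T[b..b+\ell)$ with $\ell\ge2$, we generate candidate pairs in two ways.

1. For each $o\in S(P)$, find the least key $(\theta,a)$ of a record matching $(P,o)$. If there is one, generate $(\theta,a-o)$.
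2. For each $\theta\in\Theta$ with $H[b-1]\le\theta$, take the least $l$ with $\max H[l..b)\le\theta$, and put $r=b+\ell-2$. For all $a\in A(l,r,b)$ and $o\in S(P)$, test whether $P$ occurs at $a-o$ within $[l,r]$. If it does, generate $(\theta,a-o)$.

This takes $\tilde O(|\Theta|)$ time. For every generated pair $(\theta,s)$, the position $s$ is a valid source of grade at most $\theta$. In step 2, the choice of $r$ ensures $s<b$.

Suppose that $P$ has a valid source, and let $s^*$ be the preferred one, with grade $\theta^*$. No candidate is smaller than $(\theta^*,s^*)$. We show that this pair is generated.

If $s^*$ is non-overlapping, its occurrence meets at least two phrases by Lemma 1(a). Let $c$ be the start of the last phrase it meets. The occurrence lies in the interval $[l,r]$ formed for $c$ and $\theta^*$, and $c$ is inside it. It is the leftmost occurrence of $P$ in $[l,r]$, because an earlier one would be preferred. By Lemma 6, its anchor is $a=s^*+o$ with $a\in A(l,r,c)$ and $o\in S(P)$. The corresponding record, with key $(\theta^*,a)$, matches $(P,o)$. A matching record with a smaller key would give a smaller candidate, so step 1 generates $(\theta^*,s^*)$.

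If $s^*$ is overlapping, the cut $b$ is inside its occurrence. That occurrence lies in the interval formed for $\theta^*$ in step 2, and is again the leftmost one there. Lemma 6 shows that step 2 generates the pair.

Thus one search decides whether $P$ has a valid source and, if so, finds the preferred one. Binary search on $\ell$ finds $\lambda(b)$ or shows that $\lambda(b)\le1$. In the latter case we read the literal from the grammar. Each phrase takes $\tilde O(|\Theta|)$ amortized time. ∎

For LZ77 input we have $z_0=z\le z'$, so the greedy bound is optimal up to polylogarithmic factors. For a string over $[0,\sigma)$ packed into $O(n/\log_\sigma n)$ words, Ellert [9] deterministically computes an LZ-like encoding with at most $3z$ phrases in $O(n/\log_\sigma n)$ time. Applying Theorem 7 to it gives the following.

**Corollary 8.** *For a packed string, the greedy LZHB3 encoding can be computed in $O(n/\log_\sigma n+z'\operatorname{polylog}n)$ time for every $h$. The same bound holds for the greedier encoding when $h\le\operatorname{polylog}n$.*

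## 6 Discussion

We have shown that the greedy height-bounded encodings can be computed in optimal linear time, and that the same holds for the greedier encodings at every polylogarithmic height. On compressed input, both versions of LZHB3 take near-linear time in their output size at such heights.

We have not obtained linear time for the greedier rule when $h$ is superpolylogarithmic. The remaining overhead lies entirely in Lemma 3, since the reduction in Theorem 4 takes linear time for every $h$. We also do not know whether the factor $h+1$ in Theorem 7 is necessary.

Our algorithms need the whole input in advance, whereas the $O(n\log\sigma)$ algorithm of [2] is online. We have not implemented them. It would be interesting to see whether the method of Theorem 4, with simpler data structures, speeds up greedier parsing in practice.
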